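\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hA}{\widehat{A}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}

\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Subtori and the bicanonical map]{Subtori of the Albanese Image and the Birationality of the Bicanonical Map}
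\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lahoz's theorem: if a smooth complex projective variety $X$ has generic vanishing index at least $2$, then $\omega_X^{2}\otimes\alpha$ defines a birational map for every $\alpha\in\Pic^0X$. Apart from textbook facts, the proof uses only Mukai's equivalence. It also shows that these maps are injective away from the exceptional locus of the Albanese map and from the preimages of the positive-dimensional translated subtori of the Albanese image.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of positive dimension. The powers of its canonical bundle define the pluricanonical maps
\begin{equation*}
\varphi_m\colon X\dashrightarrow \PP(H^0(X,\omega_X^{m})^\vee),
\end{equation*}
and for $X$ of general type one would like to know which of them are birational onto their image. On a curve of genus $g\geq 2$, the value $m=3$ always works, while $m=2$ fails exactly for $g=2$. On surfaces, the range $m\geq 3$ was treated by Bombieri \cite{Bom}, and the harder case $m=2$ is surveyed in \cite{BCP}.

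In arbitrary dimension, the behaviour of curves is largely shared by the varieties of \emph{maximal Albanese dimension}, those whose Albanese map $\alb\colon X\to\Alb X$ is generically finite onto its image. Chen and Hacon \cite{CH} proved that $\varphi_3$ is birational for such a variety if $\chi(\omega_X)>0$. The bicanonical map is sensitive to the size of the loci
\begin{equation*}
V^i(\omega_X)=\{\alpha\in\Pic^0X \mid H^i(X,\omega_X\otimes\alpha)\neq0\}.
\end{equation*}
When these are finite for $i>0$ and the irregularity $q(X)$ exceeds $\dim X$, Barja, Lahoz, Naranjo and Pareschi \cite[Thm.~A]{BLNP} showed that $\varphi_2$ is birational unless $X$ is birational to a theta divisor. See Zhang \cite{Zh} for results on the case $q(X)=\dim X$. With no finiteness assumption, Lahoz obtained the following.

\begin{thm}[Lahoz \cite{La}]\label{thm:A}
If $X$ has maximal Albanese dimension and $\varphi_2$ is not birational, then $\alb(X)$ is fibred by subvarieties of codimension at most $1$ in translates of an abelian subvariety of $\Alb X$, over a base of maximal Albanese dimension.
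\end{thm}

Theorem \ref{thm:fibr} below is the precise form. It is a consequence of the main theorem of \cite{La}, which is phrased in terms of the generic vanishing index of Pareschi and Popa \cite[Def.~3.1]{PPCdF},
\begin{equation*}
\gv(\omega_X)=\min_{i>0}\{\codim_{\Pic^0X}V^i(\omega_X)-i\}.
\end{equation*}

\begin{thm}[Lahoz \cite{La}]\label{thm:B}
If $\gv(\omega_X)\geq2$, then for every $\alpha\in\Pic^0X$ the linear system $|\omega_X^2\otimes\alpha|$ maps $X$ birationally onto its image.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{thm:B} (see Theorem \ref{thm:main}). The proof in \cite{La}, the only earlier one that we know, starts from the criterion of \cite[Thm.~4.13]{BLNP}: if birationality fails, a general $x\in X$ is a base point of $|\omega_X\otimes\beta|$ for $\beta$ moving in a divisor $D\subset\Pic^0X$. It then lets $x$ vary. The resulting fixed divisors on $X$ are used to split $\Pic^0X$ as a product and to describe one factor of the Poincar\'e bundle. This yields an exact sequence for the Fourier--Mukai transform of $\cO_X$. The contradiction comes from its torsion and local Ext sheaves, by way of Grothendieck duality and the computation of the top transform of $\omega_X$.

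We keep from \cite{BLNP,La} the idea that the divisor $D$ is the obstruction, but we fix $x$ and translate $D$. Each point $z\in\Alb X$ gives a line bundle $P_z$ on $\Pic^0X$, and evaluation at $x$ is a map $\E\to P_{\alb(x)}$, where $\E$ is the zeroth Fourier--Mukai transform of $\omega_X$. The hypothesis $\gv(\omega_X)\geq2$ implies that $\E$ maps non-trivially to $P_z$ only if $z\in\alb(X)$. If evaluation at $x$ vanishes along $D$, then replacing $D$ by its translates produces such maps for all $z$ in a positive-dimensional translated subtorus through $\alb(x)$. For very general $x$ there is no such subtorus in $\alb(X)$.

None of the constructions on the family of fixed divisors is then needed. Nor do we use the criterion of \cite{BLNP}, continuous global generation, the syzygy results of \cite{PPCdF}, or the vanishing theorems of Green--Lazarsfeld, Koll\'ar and Grauert--Riemenschneider. The proof of Theorem \ref{thm:B} consists of Lemma \ref{lem:key}, Lemma \ref{lem:tori} and Proposition \ref{prop:sep}, followed by a multiplication of sections. To deduce Theorem \ref{thm:A} we use, as Lahoz does, the subtorus theorem of Green and Lazarsfeld.

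\section{Fourier--Mukai transform and evaluation maps}\label{sec:FM}

We work over $\CC$. Let $a\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety of dimension $g$; in this section either of them may be a point. Let $\cP$ be the normalized Poincar\'e bundle on $A\times\hA$, where $\hA=\Pic^0A$. For $z\in A$ put $P_z=\cP|_{\{z\}\times\hA}$, so that $z\mapsto P_z$ identifies $A$ with $\Pic^0\hA$. Mukai's theorem \cite[Thm.~2.2]{Muk} states that
\begin{equation*}
R\Phi\colon D^b(A)\to D^b(\hA),\qquad R\Phi(\,\cdot\,)=Rp_{2*}(p_1^*(\,\cdot\,)\otimes\cP),
\end{equation*}
is an equivalence. It sends the skyscraper sheaf $\CC_z$ to $P_z$. For a coherent sheaf $\F$ on $X$, flat base change and the projection formula give a functorial isomorphism
\begin{equation}\label{eq:comp}
R\Phi(Ra_*\F)\cong Rp_{2*}\bigl(p_1^*\F\otimes(a\times\id)^*\cP\bigr),
\end{equation}
where $p_1,p_2$ are now the projections of $X\times\hA$.

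Fix a line bundle $L$ on $X$. With the convention $\codim\emptyset=\infty$, set
\begin{gather*}
V^i_a(L)=\{\alpha\in\hA\mid H^i(X,L\otimes a^*\alpha)\neq0\},\\
\gv_a(L)=\min_{i>0}\{\codim_{\hA}V^i_a(L)-i\}.
\end{gather*}
Let $\E^i$ be the cohomology sheaves of $K=R\Phi(Ra_*L)$, and write $\E=\E^0$. By \eqref{eq:comp} and base change, $\E^i=0$ for $i<0$ and $\supp\E^i\subseteq V^i_a(L)$.

For each $x\in X$ choose a surjection $r_x\colon L\to\CC_x$. On zeroth cohomology sheaves, $R\Phi(Ra_*r_x)$ induces the \emph{evaluation map}
\begin{equation*}
\ev_x\colon\E\to P_{a(x)}.
\end{equation*}
Under \eqref{eq:comp} this is restriction of sections to $\{x\}\times\hA$. Its fibre at any $\alpha\in\hA$ therefore factors as
\begin{equation}\label{eq:fibre}
\E\otimes\CC_\alpha\to H^0(X,L\otimes a^*\alpha)\to(L\otimes a^*\alpha)|_x.
\end{equation}

The next lemma is in the spirit of two results of Pareschi and Popa: index at least $1$ gives continuous global generation \cite[Prop.~2.13]{PPreg}, and index at least $2$ gives a reflexive transform \cite[Cor.~3.2]{PPCdF}. We prove it directly.

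\begin{lem}\label{lem:key}
Suppose that $\gv_a(L)\geq2$, and let $z\in A$.
\begin{enumerate}
\item If $\Hom(\E,P_z)\neq0$, then $z\in a(X)$.
\item If $a^{-1}(z)$ is finite, the maps $\ev_x$ with $x\in a^{-1}(z)$ are linearly independent over $\CC$. In particular they are non-zero.
\item If $a$ is generically finite onto its image, then $V^0_a(L)=\hA$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i>0$ we have $\dim\supp\E^i\leq g-i-2$, so Serre duality gives
\begin{equation*}
\Ext^j(\E^i,P_z)\cong H^{g-j}(\hA,\E^i\otimes P_z^{-1})^\vee=0\qquad\text{for }j\leq i+1.
\end{equation*}
The cone $Q$ of the natural map $\E\to K$ is a successive extension of the objects $\E^i[-i]$ with $i>0$. Hence $\Hom(Q,P_z)=\Hom(Q,P_z[1])=0$. Together with Mukai's theorem, this gives isomorphisms
\begin{equation}\label{eq:key}
\Hom_{D^b(A)}(Ra_*L,\CC_z)\xrightarrow{\ \sim\ }\Hom_{D^b(\hA)}(K,P_z)\xrightarrow{\ \sim\ }\Hom(\E,P_z).
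\end{equation}
For $x\in a^{-1}(z)$, their composition takes $Ra_*r_x$ to $\ev_x$.

If $z\notin a(X)$, then $Ra_*L$ and $\CC_z$ have disjoint supports, so the first group in \eqref{eq:key} vanishes. This proves (a).

If $a^{-1}(z)$ is finite, then $a$ is finite over an affine neighbourhood $V$ of $z$. Thus $a^{-1}(V)$ is affine, and the sections of $L$ over it take arbitrary values at the points of $a^{-1}(z)$. The maps $a_*r_x\colon a_*L\to\CC_z$ are therefore linearly independent. So are the maps $Ra_*r_x$ which induce them, and (b) follows from \eqref{eq:key}.

In case (c), some $\ev_x$ is non-zero by (b), hence surjective on a dense open subset of $\hA$. By \eqref{eq:fibre}, the closed set $V^0_a(L)$ contains this open subset.
\end{proof}

\section{Generic vanishing index and subtori}

In this section $a\colon X\to A=\Alb X$ is the Albanese map and $d=\dim X>0$. We identify $\hA$ with $\Pic^0X$.

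\subsection{Subtori stabilizing the Albanese image}
Part (a) of the following lemma is a special case of \cite[Prop.~2.7]{BLNP}, found independently by Lazarsfeld and Popa \cite{LP}. The link between large loci $V^i(\omega_X)$ and fibrations of $a(X)$ by tori goes back to Ein and Lazarsfeld \cite{EL}. We prove both parts at once by adapting the argument of \cite{BLNP}, with Hodge symmetry in place of Koll\'ar's theorems.

\begin{lem}\label{lem:tori}
Suppose that $\gv(\omega_X)\geq2$. Then
\begin{enumerate}
\item $a$ is generically finite onto its image;
\item no abelian subvariety $B\neq0$ of $A$ satisfies $a(X)+B=a(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
If (b) fails, let $B$ be an offending subvariety; if only (a) fails, let $B=0$. In both cases the image of $X$ in $A'=A/B$ has dimension $d-k$ with $k\geq\max\{1,\dim B\}$. Let $Y$ be a projective resolution of this image and $b\colon Y\to A'$ the induced map. We view $\Pic^0A'$ as an abelian subvariety of $\Pic^0X$, of codimension $\dim B$.

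On a smooth projective $n$-fold $M$, every $\alpha\in\Pic^0M$ is unitary flat, so Serre duality and Hodge symmetry give
\begin{equation*}
h^i(M,\omega_M\otimes\alpha)=h^{n-i}(M,\alpha^{-1})=h^0(M,\Omega_M^{n-i}\otimes\alpha).
\end{equation*}
The rational map $X\dashrightarrow Y$ is dominant and defined outside codimension $2$, so non-zero twisted holomorphic forms on $Y$ pull back to non-zero ones on $X$. Thus, for $\alpha\in\Pic^0A'$ and $0\leq i\leq d-k$,
\begin{align*}
h^i(Y,\omega_Y\otimes b^*\alpha)&=h^0(Y,\Omega_Y^{d-k-i}\otimes b^*\alpha)\\
&\leq h^0(X,\Omega_X^{d-k-i}\otimes\alpha)=h^{i+k}(X,\omega_X\otimes\alpha).
\end{align*}
Hence $V^i_b(\omega_Y)\subseteq V^{i+k}(\omega_X)$. As $k>0$, the hypothesis yields
\begin{equation*}
\codim_{\Pic^0A'}V^i_b(\omega_Y)\geq(i+k+2)-\dim B\geq i+2\qquad\text{for all }i\geq0.
\end{equation*}
So $\gv_b(\omega_Y)\geq2$ and $V^0_b(\omega_Y)\neq\Pic^0A'$. Since $b$ is birational onto its image, this contradicts Lemma \ref{lem:key}(c).
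\end{proof}

\subsection{Components of the cohomological support loci}
The following theorem of Green and Lazarsfeld serves only to pass from Theorem \ref{thm:B} to Theorem \ref{thm:A}. We state it in the form used in the proof of \cite[Thm.~3]{EL}.

\begin{thm}[{\cite[Thm.~0.1]{GL}}]\label{thm:GL}
Every irreducible component of $V^i(\omega_X)$ is a translate of an abelian subvariety $T\subseteq\Pic^0X$. If $\pi\colon A\to\Pic^0T$ is the surjection dual to this inclusion, then $\dim\pi(a(X))\leq d-i$.
\end{thm}

\section{Separation criterion for general twists}

We return to a morphism $a\colon X\to A$ and a line bundle $L$ as in Section \ref{sec:FM}.

\begin{ntt}\label{ntt:locus}
Let $Z=\{x\in X\mid\dim a^{-1}(a(x))>0\}$ be the exceptional locus of $a$. For an abelian subvariety $B\neq0$ of $A$, let
\begin{equation*}
Z_B=\{x\in X\mid a(x)+B\subseteq a(X)\}.
\end{equation*}
These sets are closed. We write $X^\circ$ for the complement of $Z\cup\bigcup_{B\neq0}Z_B$.
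\end{ntt}

\begin{prop}\label{prop:sep}
Suppose that $\gv_a(L)\geq2$, and let $x,y$ be distinct points of $X^\circ$. Then the restriction map
\begin{equation*}
H^0(X,L\otimes a^*\beta)\to(L\otimes a^*\beta)|_x\oplus(L\otimes a^*\beta)|_y
\end{equation*}
is surjective for all $\beta$ in a dense open subset of $\hA$.
\end{prop}

\begin{proof}
Both $\ev_x$ and $\ev_y$ are non-zero, by Lemma \ref{lem:key}(b).

\smallskip
\noindent\textbf{Claim.} \emph{The map $\ev_x$ is surjective outside a closed subset of codimension at least $2$.}

Otherwise it factors through $P_{a(x)}(-D)$ for some prime divisor $D\subset\hA$. Let $t_\xi$ denote translation by $\xi\in\hA$. By the theorem of the square,
\begin{equation*}
\phi\colon\hA\to\Pic^0\hA=A,\qquad\xi\mapsto\cO_{\hA}(t_\xi^*D-D),
\end{equation*}
is a homomorphism of abelian varieties. Its image $B$ is non-zero, because a non-zero effective divisor is not algebraically trivial (see \cite[\S\S6, 8]{Mum}). Since $t_\xi^*D$ is effective, for every $\xi$ we get a non-zero map
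\begin{equation*}
\E\to P_{a(x)}(-D)\hookrightarrow P_{a(x)}(t_\xi^*D-D)\cong P_{a(x)+\phi(\xi)}.
\end{equation*}
Lemma \ref{lem:key}(a) now gives $a(x)+B\subseteq a(X)$. This contradicts $x\in X^\circ$ and proves the Claim.

\smallskip
By \eqref{eq:fibre}, it suffices to show that $(\ev_x,\ev_y)\colon\E\to P_{a(x)}\oplus P_{a(y)}$ is generically surjective. If it is not, then $\ev_y=\lambda\ev_x$ at the generic point, for a non-zero rational section $\lambda$ of $P_{a(y)-a(x)}$. Near any point where $\ev_x$ is surjective, there is a local section $s$ of $\E$ such that $\ev_x(s)$ generates $P_{a(x)}$, and so $\lambda=\ev_y(s)/\ev_x(s)$ is regular there. By the Claim, $\lambda$ is regular on all of $\hA$.

An algebraically trivial line bundle with a non-zero section is trivial. Hence $a(x)=a(y)$ and $\lambda$ is a constant. The map $\ev_y-\lambda\ev_x$ vanishes generically and takes values in a line bundle, so it is zero. This contradicts Lemma \ref{lem:key}(b).
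\end{proof}

\section{Birationality of the bicanonical map}

From now on $a\colon X\to A$ is again the Albanese map, $d=\dim X>0$, and $X^\circ$ is as in Notation \ref{ntt:locus}. We prove Theorem \ref{thm:B} in a slightly sharper form.

\begin{thm}\label{thm:main}
Suppose that $\gv(\omega_X)\geq2$, and let $\alpha\in\Pic^0X$. Then the map $\varphi$ given by $|\omega_X^2\otimes\alpha|$ is defined and injective on $X^\circ$, and it is birational onto its image.
\end{thm}

Before the proof we derive the precise form of Theorem \ref{thm:A}. As in \cite{La}, the deduction is the argument of \cite[Thm.~B]{PPCdF}.

\begin{thm}\label{thm:fibr}
Suppose that $X$ has maximal Albanese dimension and that $\varphi_2$ is not birational. Then $\gv(\omega_X)\in\{0,1\}$, and there is an abelian subvariety $B\subseteq A$ such that the non-empty fibres of $a(X)\to A/B$ have positive dimension and codimension at most $\gv(\omega_X)$ in translates of $B$. The Stein factorization of $X\to A/B$ gives a fibration onto a normal projective variety $Y$ with $\dim Y<\dim X$. Every smooth model $\tilde Y$ of $Y$ has maximal Albanese dimension and satisfies
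\begin{equation*}
q(X)-\dim X\leq q(\tilde Y)-\dim Y+\gv(\omega_X).
\end{equation*}
\end{thm}

\begin{proof}
Put $c=\gv(\omega_X)$. By Theorem \ref{thm:main}, $c\leq1$. Choose $i>0$ and a component of $V^i(\omega_X)$ of codimension $i+c$, and let $T$ and $\pi$ be as in Theorem \ref{thm:GL}. Then $B=\ker\pi$ is an abelian subvariety of dimension $i+c$, and $\dim Y=\dim\pi(a(X))\leq d-i$. Since $\dim a(X)=d$, every component of a fibre of $a(X)\to\pi(a(X))$ has dimension at least $i$. It therefore has codimension at most $c$ in the translate of $B$ containing it, and in particular $c\geq0$.

The map $\tilde Y\to A/B$ is generically finite onto its image, which lies in no translate of a proper abelian subvariety. So $\tilde Y$ has maximal Albanese dimension and $q(\tilde Y)\geq q(X)-i-c$. Combining this with $\dim Y\leq d-i$ gives the inequality.
\end{proof}

\begin{ex}
A curve $C$ of genus $g\geq2$ has $\gv(\omega_C)=g-1$. By Riemann--Roch, for non-trivial $\beta\in\Pic^0C$ a point $x$ is a base point of $|\omega_C\otimes\beta|$ exactly when $\beta\cong\cO_C(x-y)$ for some $y$. These $\beta$ sweep out a curve in $\Pic^0C$. It has codimension at least $2$ for $g\geq3$, as the Claim in Proposition \ref{prop:sep} predicts. For $g=2$ it is a divisor and $\varphi_2$ has degree $2$, so the bound in Theorem \ref{thm:main} cannot be lowered.
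\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We multiply sections of complementary twists, a standard device (compare \cite[Prop.~2.12]{PPreg}). Let $x\neq y$ be points of $X^\circ$, and let $U\subseteq\Pic^0X$ be the dense open set given by Proposition \ref{prop:sep} for $L=\omega_X$. As $\Pic^0X$ is irreducible, there is $\beta\in U$ with $\alpha\otimes\beta^{-1}\in U$. Each of $\omega_X\otimes\beta$ and $\omega_X\otimes\alpha\otimes\beta^{-1}$ has a section vanishing at $x$ but not at $y$. Their product is a section of $\omega_X^2\otimes\alpha$ with the same property.

By Lemma \ref{lem:tori}, none of the closed sets $Z$ and $Z_B$ is all of $X$. There are only countably many $B$, since each is determined by a sublattice of $H_1(A,\mathbb{Z})$. Thus $X^\circ$ is the complement of countably many proper closed subsets. In particular it is infinite, and the previous paragraph shows that $\varphi$ is defined and injective on it.

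Finally, regard $\varphi$ as a morphism on the complement of the base locus. By a dimension count, a given proper closed subset of $X$ contains no irreducible component of a general fibre of $\varphi$. Hence $X^\circ$ meets a very general fibre in a dense subset. By injectivity that fibre is a single point, and so $\varphi$ is birational onto its image.
\end{proof}

\begin{thebibliography}{BLNP}

\bibitem[BLNP]{BLNP}
M.~A. Barja, M.~Lahoz, J.~C. Naranjo and G.~Pareschi.
\newblock On the bicanonical map of irregular varieties.
\newblock {\em J. Algebraic Geom.}, 21:445--471, 2012. arXiv:0907.4363.

\bibitem[BCP]{BCP}
I.~C. Bauer, F.~Catanese and R.~Pignatelli.
\newblock Complex surfaces of general type: some recent progress.
\newblock In {\em Global aspects of complex geometry}, pages 1--58. Springer, Berlin, 2006.

\bibitem[Bo]{Bom}
E.~Bombieri.
\newblock Canonical models of surfaces of general type.
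\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 42:171--219, 1973.

\bibitem[CH]{CH}
J.~A. Chen and C.~D. Hacon.
\newblock Linear series of irregular varieties.
\newblock In {\em Algebraic geometry in East Asia (Kyoto, 2001)}, pages 143--153. World Scientific, 2002.

\bibitem[EL]{EL}
L.~Ein and R.~Lazarsfeld.
\newblock Singularities of theta divisors and the birational geometry of irregular varieties.
\newblock {\em J. Amer. Math. Soc.}, 10(1):243--258, 1997.

\bibitem[GL]{GL}
M.~Green and R.~Lazarsfeld.
\newblock Higher obstructions to deforming cohomology groups of line bundles.
\newblock {\em J. Amer. Math. Soc.}, 4(1):87--103, 1991.

\bibitem[La]{La}
M.~Lahoz.
\newblock Generic vanishing index and the birationality of the bicanonical map of irregular varieties.
\newblock {\em Math. Z.}, 272(3--4):1075--1086, 2012. arXiv:1007.3026.

\bibitem[LP]{LP}
R.~Lazarsfeld and M.~Popa.
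\newblock Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds.
\newblock {\em Invent. Math.}, 182(3):605--633, 2010.

\bibitem[M]{Muk}
S.~Mukai.
\newblock Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves.
\newblock {\em Nagoya Math. J.}, 81:153--175, 1981.

\bibitem[Mu]{Mum}
D.~Mumford.
\newblock {\em Abelian varieties}.
\newblock Second edition, Oxford University Press, 1974.

\bibitem[PP1]{PPreg}
G.~Pareschi and M.~Popa.
\newblock Regularity on abelian varieties I.
\newblock {\em J. Amer. Math. Soc.}, 16(2):285--302, 2003.

\bibitem[PP2]{PPCdF}
G.~Pareschi and M.~Popa.
\newblock Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality.
\newblock {\em Duke Math. J.}, 150(2):269--285, 2009.

\bibitem[Z]{Zh}
L.~Zhang.
\newblock On the bicanonical maps of primitive varieties with $q(X)=\dim(X)$: the degree and the Euler number.
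\newblock arXiv:1210.2060.

\end{thebibliography}

\end{document}
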